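# Exact φ-Assouad dimensions of random trees, self-similar sets and sponges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Troscheit showed that the generalised Assouad spectrum of several random constructions changes behaviour at the threshold φ(R) = log log(1/R)/log(1/R). Banaji, Rutar and Troscheit later found its exact value for Galton–Watson trees with bounded offspring. We find the exact value, for all dimension functions simultaneously, for Galton–Watson trees with any offspring law and for random recursive and one-variable self-similar sets with unequal contraction ratios. We do the same for one-variable Bedford–McMullen carpets and sponges whenever φ → 0. For random recursive sets built from finitely many systems, and for trees with bounded offspring, we determine the two-scale covering numbers up to constant factors.

## 1. Introduction

### 1.1 Definitions

Let $F$ be a non-empty compact metric space. Let $\mathcal N_r(E)$ be the least number of closed $r$-balls centred in $F$ that cover $E$, and put
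$$M(u,L)=\sup_{x\in F}\mathcal N_{e^{-u-L}}\big(F\cap B(x,e^{-u})\big),\qquad u,L\ge0 .$$
As in [1], $\phi:(0,1)\to(0,\infty)$ is a *dimension function* if $g(u)=u\,\phi(e^{-u})$ is non-decreasing, $g(u)\to\infty$, and $g(u)/u$ is non-increasing. Thus
$$g(u)\le g(u')\le (u'/u)\,g(u)\qquad(u\le u').\tag{1}$$
The *φ-Assouad dimension* [1, 6, 7, 15], and the position of $\phi$ relative to the threshold, are
$$\dim_A^\phi F=\limsup_{u\to\infty}\frac{\log M(u,g(u))}{g(u)},\qquad \alpha=\alpha(\phi)=\limsup_{u\to\infty}\frac{\log u}{g(u)}\in[0,\infty].$$
By (1), $\alpha$ can be computed along the integers. The constant function $\phi=1/\theta-1$ gives the Assouad spectrum $\dim_A^\theta$. Boundaries of trees carry the metric $e^{-|x\wedge y|}$.

### 1.2 Previously known results

Troscheit [15] studied Galton–Watson trees with bounded offspring, random recursive self-similar sets, one-variable self-similar sets with equal ratios within each system, and one-variable Bedford–McMullen carpets. In each case he obtained a dichotomy. The value is the quasi-Assouad dimension when $\phi$ is much larger than the threshold, and the Assouad dimension when $\phi$ is much smaller. For trees he also gave non-matching bounds in between.

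Banaji, Rutar and Troscheit [1] closed that gap. If the offspring law has mean $m>1$ and maximum $N<\infty$, and the limit defining $\alpha$ exists, then almost surely on survival
$$\dim_A^\phi\partial T=\min\Big\{\log N,\ \log m+\alpha\Big(1-\frac{\log m}{\log N}\Big)\Big\}.\tag{2}$$
This also covers recursive constructions with a single contraction ratio, such as Mandelbrot percolation.

Hare and Mendivil [9, 10] extended the dichotomy to strongly separated one-variable sets with unequal ratios. Fraser and Troscheit [5] computed the Assouad spectrum of one-variable carpets.

To my knowledge, no formula was known for unbounded offspring. Nor was one known throughout the range $0<\alpha<\infty$ for recursive sets with unequal ratios or for the one-variable models. We settle all these cases.

### 1.3 New results

**Galton–Watson trees.** Let the offspring variable $X$ be unbounded, with $1<m=\mathbb EX<\infty$. For $j,n\ge1$ put
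$$a_j=\max\{x\in\mathbb N_0:\ \mathbb P(X\ge x)\ge m^{-j}\},\qquad b_n=n\max_{1\le j\le n}\frac{a_j}{j}.$$

**Theorem A.** *Almost surely on survival, for every dimension function $\phi$,*
$$\dim_A^\phi\partial T=\log m+\limsup_{n\to\infty}\frac{\log b_n}{g(n)}.$$

No further moment or regularity assumption is made. Since $a_n\le b_n\le na_n$, special cases are easy to read off.

* If $X$ has an exponential moment (for example Poisson or geometric), then $a_j=O(j)$ and $b_n\asymp n$. The dimension is $\log m+\alpha$.
* If $-\log\mathbb P(X\ge x)=x^{\gamma+o(1)}$ with $0<\gamma<1$, the dimension is $\log m+\alpha/\gamma$.
* If $-\log\mathbb P(X\ge x)\sim(\log x)^\gamma$ with $\gamma>1$, then $\log b_n\sim(n\log m)^{1/\gamma}$. The transition occurs at $\phi(R)\asymp|\log R|^{1/\gamma-1}$, so the log log threshold is not universal.
* In general $\limsup n^{-1}\log b_n=(\log m)/p_*$, where $p_*=\sup\{p:\mathbb EX^p<\infty\}$. Hence
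$$\dim_A^\theta\partial T=\Big(1+\frac{\theta}{p_*(1-\theta)}\Big)\log m .$$

**Self-similar sets.** Let $\lambda=(f_1,\dots,f_N)$ be a random finite list of similarities of $\mathbb R^d$, with law $\mu$. The ratios $c_i$ lie in a fixed interval $[c_-,c_+]\subset(0,1)$. We assume the uniform open set condition: for a fixed non-empty bounded open set $O$, the sets $f_i(O)$ are disjoint subsets of $O$. By volume, $N\le \bar N:=c_-^{-d}$. Put
$$S(t)=S_\lambda(t)=\sum_{i=1}^N c_i^t,\qquad s_A=\inf\{t\ge0: S(t)\le1\text{ a.s.}\}\le d .$$

Give each finite word $v$ a label $\lambda_v$. The tree $T$ contains the empty word, and $v\in T$ has the children $vi$ with $i\le N(\lambda_v)$. Set $f_\varnothing=\mathrm{id}$ and $f_{vi}=f_v\circ f_i^{\lambda_v}$, let $c_v$ be the ratio of $f_v$, and define
$$F=\bigcap_n\ \bigcup_{v\in T,\,|v|=n}f_v(\overline O).$$

In the *random recursive* model the labels are i.i.d. with law $\mu$. We allow $N=0$, assume $\mathbb EN>1$, and define $s\in(0,s_A]$ by $\mathbb ES(s)=1$.

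**Theorem B.** *Consider the random recursive model. Let $t\in[s,s_A]$ satisfy $\mathbb P(S(t)\ge1)>0$, as every $t\in[s,s_A)$ does. There are deterministic $c_t,C>0$ such that, almost surely on $F\neq\varnothing$, for all large $u$ and all $L\ge0$,*
$$c_t\min\{e^{tL},\,e^{sL}u^{(t-s)/s_A}\}\ \le\ M(u,L)\ \le\ C\min\{e^{s_AL},\,e^{sL}u^{1-s/s_A}\}.\tag{3}$$
*Consequently, almost surely on $F\ne\varnothing$, for every dimension function $\phi$ (with $\infty\cdot0=0$),*
$$\dim_A^\phi F=\min\{s_A,\ s+\alpha(1-s/s_A)\}.$$

If $\mathbb P(S(s_A)=1)>0$, in particular if $\mu$ has finite support, we may take $t=s_A$. The two sides of (3) then agree up to a constant. The proof also applies to trees with bounded offspring, where it sharpens (2) to
$$M(n,k)\asymp\min\{N^k,\ m^k\,n^{1-\log m/\log N}\}\qquad\text{for all large $n$ and all }k\ge0 .\tag{4}$$

For $n$-adic Mandelbrot percolation in $\mathbb R^d$, Theorem B reaches the value $d$ at $\alpha=d$. The percolation corollary in [1] has $d\log n$ here, which corresponds to measuring $\alpha$ in the tree metric rather than the Euclidean one.

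In the *one-variable* model, $\lambda_v=\lambda_{|v|+1}$ for an i.i.d. sequence $\lambda_1,\lambda_2,\dots$ with law $\mu$, and we assume $N\ge1$.

**Theorem C.** *Consider the one-variable model. For $q>0$ let $t(q)$ be the unique solution of $\mathbb E[S(t)^q]=1$. Almost surely, for every dimension function $\phi$,*
$$\dim_A^\phi F=\inf_{q>0}\Big(t(q)+\frac\alpha q\Big)\quad\text{if }\alpha<\infty,\qquad \dim_A^\phi F=s_A\quad\text{if }\alpha=\infty .$$

**Carpets and sponges.** A *pattern* $\lambda$ consists of integers $n_1,\dots,n_d\ge2$ and a non-empty digit set $\Delta\subset\prod_j\{0,\dots,n_j-1\}$. Choose $\lambda_1,\lambda_2,\dots$ i.i.d. from finitely many patterns, each of positive probability, and let
$$F=\Big\{\Big(\sum_{k\ge1}\frac{i_{k,j}}{n_j(\lambda_1)\cdots n_j(\lambda_k)}\Big)_{j\le d}\ :\ i_k\in\Delta(\lambda_k)\text{ for all }k\Big\}.$$
Assume $\mathbb E\log n_1<\dots<\mathbb E\log n_d$. Individual patterns need not have ordered bases.

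Let $B_j(\lambda)$ be the largest number of values taken by the $j$th coordinate among digits whose first $j-1$ coordinates are prescribed. For a carpet, $B_1$ is the number of non-empty columns and $B_2$ is the size of the largest column.

**Theorem D.** *Let $t_j(q)$ solve $\mathbb E[(B_jn_j^{-t})^q]=1$. Almost surely, for every dimension function with $\phi(R)\to0$ as $R\to0$,*
$$\dim_A^\phi F=\inf_{q>0}\Big(\sum_{j=1}^dt_j(q)+\frac\alpha q\Big)\quad\text{if }\alpha<\infty .$$
*If $\alpha=\infty$, the value is $\sum_j\max_\lambda(\log B_j/\log n_j)$.*

The remaining dimension functions tend to a positive constant, which is the regime of [5]. Proposition 10 gives the exact value of $\alpha$ at which the formulas in Theorems C and D reach their maximum.

**Ideas used from elsewhere.** Forcing fast branching for a few generations and then letting the tree grow normally is the strategy of [15] and [1]. Lemma 3 is a variant of the Borel–Cantelli lemma for trees in [1]. The exponent $1-s/s_A$ is familiar from exact Hausdorff gauges and tails of martingale limits [2, 8, 12]. For the effect of heavy tails on the martingale limit and the branching measure, see [3, 13]. Theorems C and D are laws of Erdős–Rényi type [4], proved with Cramér's change of measure.

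We will use the following observation.

**Lemma 1.** *If $\liminf_{u\to\infty} G(u)/u\ge a$, then $\limsup_{u\to\infty}\big(G(u+g(u))-G(u)\big)/g(u)\ge a$. In particular, $\dim_A^\phi F$ is at least the lower box dimension of $F$.*

*Proof.* Sum the increments of $G$ along the sequence $u_{i+1}=u_i+g(u_i)$. For the second claim take $G(u)=\log\mathcal N_{e^{-u}}(F)$, which satisfies $G(u+L)-G(u)\le\log M(u,L)$. ∎

## 2. Proof of Theorem A

Construct $T$ from i.i.d. copies $X_v$ of $X$ indexed by finite words, and let $T_n$ be its $n$th generation. Let $Z_k(v)$ count the descendants of $v$ that lie $k$ generations below $v$. Let $Z_k^*(v)$ count those among them with an infinite line of descent. Then
$$M(u,L)=\max_{v\in T_n}Z_k^*(v),\qquad n=\lceil u\rceil,\quad k=\lceil u+L\rceil-n.\tag{5}$$
We use the theorem of Hawkes [11] and Lyons [14] that $\dim_H\partial T=\log m$ almost surely on survival. It implies
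$$\liminf_{k\to\infty}k^{-1}\log Z_k^*(\varnothing)\ge\log m\quad\text{a.s. on survival.}\tag{6}$$

We have $\mathbb P(X>a_j)<m^{-j}$ and $a_j\uparrow\infty$, and Markov's inequality gives $a_j\le m^{j+1}$. So $cn\le b_n\le nm^{n+1}$ for some $c>0$ and all large $n$. Write $\beta=\limsup_n(\log b_n)/g(n)$, and note that $\beta\ge\alpha$.

The almost sure events below do not depend on $\phi$, and only countably many values of the parameters are needed.

### 2.1 Upper bound

Fix $\delta\in(0,1)$.

**Lemma 2.** *Put $\theta_J=Jb_J^{-1-\delta}$. For all large $J$,*
$$\mathbb E\exp\big(\theta_JX\mathbf 1_{X\le a_J}\big)\le\exp(\theta_Jme^\delta).$$

*Proof.* Write $b=b_J$ and $I=\min\{j\ge1:X\le a_j\}$, so that $\mathbb P(I\ge j)\le m^{1-j}$. On $\{X\le a_J\}=\{I\le J\}$ we have $X\le a_I\le Ib/J\le b$, and hence $\theta_JX\le Ib^{-\delta}$.

Since $e^y\le1+ye^y$, the left side is at most $1+\theta_J\mathbb E[Xe^{\theta_JX};I\le J]$. Splitting according to whether $I\le b^{\delta/2}$ gives
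$$\mathbb E[Xe^{\theta_JX};I\le J]\le m\exp(b^{-\delta/2})+b\sum_{j>b^{\delta/2}}m^{1-j}e^{jb^{-\delta}} .$$
The right side tends to $m$ as $b\to\infty$. ∎

Write $l'=\lceil(1+\delta)l\rceil$. The expected number of $w\in T_l$ with $X_w>a_{l'}$ is at most $m^{-\delta l}$. So almost surely there are none for large $l$.

Condition on the tree up to generation $l$, with $l$ large. Let $v$ be a vertex with $|v|\le l$ that has $z$ descendants $w$ in $T_l$. By Lemma 2 and Markov's inequality, the conditional probability that
$$\sum_wX_w\mathbf 1_{X_w\le a_{l'}}>me^\delta z+2(\log m)\,b_{l'}^{1+\delta}$$
is at most $m^{-2l'}$. The expected number of vertices with $|v|\le l$ is $O(m^l)$. By Borel–Cantelli, almost surely, for all large $n$, all $v\in T_n$ and all $j\ge0$,
$$Z_{j+1}(v)\le me^\delta Z_j(v)+2(\log m)\,b_{(n+j)'}^{1+\delta}.$$
Iterating from $Z_0(v)=1$ gives
$$Z_k(v)\le(me^\delta)^k\Big(1+2\log m\sum_{j<k}e^{-\delta j}m^{-j}b_{(n+j)'}^{1+\delta}\Big).\tag{7}$$

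Now let $\phi$ have $\beta<\infty$. For large $n$ and $l=n+j$ we have two bounds:
$$\log b_{l'}\le(\beta+\delta)g(l')\le(1+2\delta)(\beta+\delta)\frac ln\,g(n),\qquad \log b_{l'}\le(1+2\delta)\,l\log m .$$
Averaging them with weights $n/l$ and $j/l$ gives
$$\log b_{l'}\le(1+2\delta)\big((\beta+\delta)g(n)+j\log m\big).$$
Substituting in (7),
$$\log Z_k(v)\le k\log m+\beta g(n)+C\delta\,(k+g(n))+C_\delta ,$$
where $C$ depends only on $m$ and $\beta$. In (5) with $L=g(u)$, both $k$ and $g(n)$ are asymptotic to $g(u)$. Letting $\delta\to0$ gives $\dim_A^\phi\partial T\le\log m+\beta$.

### 2.2 Lower bound

Fix $\delta\in(0,1/2)$.

**Lemma 3.** *Let $E_n$ be measurable sets of trees with $\mathbb P(T\in E_n)\ge m^{-(1-\delta)n}$ for large $n$. Almost surely on survival, for every large $n$, the subtree at some $v\in T_n$ belongs to $E_n$.*

*Proof.* The probability that $\#T_n\ge m^{(1-\delta/2)n}$ and no such $v$ exists is at most $\exp(-m^{\delta n/2})$. Apply Borel–Cantelli and (6). ∎

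Fix an integer $N\ge2$ and put $\rho=\mathbb P(X\ge N)>0$. Call $v$ *good* if $Z_k^*(v)\ge c_1m^{(1-\delta)k}$ for all $k\ge0$. By (6), we can choose $c_1>0$ so that this has probability $p>0$. Choose $\eta\in(0,1-2\delta)$ with $(\rho p)^\eta\ge m^{-\delta/2}$. Write $[N]=\{1,\dots,N\}$.

*Case $\alpha=\infty$.* Let $h=\lfloor\log(\eta n)/\log N\rfloor$. Let $E_n$ be the event that every word in $[N]^i$, $i<h$, has at least $N$ children and every word in $[N]^h$ is good. Its probability is at least $(\rho p)^{N^h}\ge m^{-\delta n/2}$.

By Lemma 3, $M(n,k)\ge N^k$ for all large $n$ and all integers $k\le h$. Since $\alpha=\infty$, we have $\lceil g(n)\rceil\le h$ for infinitely many $n$. So the dimension is at least $\log N$. As $N$ is arbitrary, the dimension is infinite, as claimed.

*Case $\alpha<\infty$.* Put $\bar n=\lfloor(1-2\delta)n\rfloor$ and choose $j\le\bar n$ with $b_{\bar n}=\bar na_j/j$. Let $h\ge0$ be the largest integer with $N^h\le\max\{1,\eta n/j\}$. For large $n$,
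$$N^h\le\eta n,\qquad jN^h\le(1-2\delta)n,\qquad Y:=N^ha_j\ge(\eta/N)\,b_{\bar n}.$$
Let $E_n$ be the intersection of three independent events:

1. every word in $[N]^i$, $i<h$, has at least $N$ children;
2. every word in $[N]^h$ has at least $a_j$ children;
3. at least $pY/2$ of the $Y$ words in $[N]^h\times[a_j]$ are good.

A $[0,1]$-valued variable with mean $p$ is at least $p/2$ with probability at least $p/2$. Hence, for large $n$,
$$\mathbb P(E_n)\ge\rho^{N^h}m^{-jN^h}\,p/2\ge m^{-(1-\delta)n}.$$
Lemma 3 gives a constant $c>0$ such that, for all large $n$,
$$M(n,k)\ge c\,b_{\bar n}\,m^{(1-\delta)(k-h-1)}\qquad\text{for all integers }k\ge h+1.$$

For large $n$ we have $h\le\log n/\log N\le(\alpha+1)g(n)/\log N$. If $\log N>\alpha+1$, we may therefore take $k=\lceil g(n)\rceil$. Also $\bar n$ runs through all large integers, and $g(n)\le(n/\bar n)g(\bar n)$. Therefore
$$\dim_A^\phi\partial T\ge(1-2\delta)\beta+(1-\delta)\Big(1-\frac{\alpha+1}{\log N}\Big)\log m .$$
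Let $N\to\infty$ and $\delta\to0$. This proves Theorem A. ∎

If $m=\infty$, then truncation, (6) and Lemma 1 show that every $\dim_A^\phi\partial T$ is infinite. Together with (4), this covers every supercritical offspring law.

## 3. Covering numbers of self-similar constructions

This section applies to both self-similar models. Let $w^-$ be the parent of $w$, and set
$$\Gamma(x)=\{w\in T:\ c_w\le e^{-x}<c_{w^-}\}\quad(x>0),\qquad \Gamma(x)=\{\varnothing\}\quad(x\le0).$$
From now on $Z(x)=\#\Gamma(x)$, and $Z^*(x)$ counts the members of $\Gamma(x)$ with an infinite line of descent. A subscript $v$ denotes the same quantity for the subtree at $v$.

Put $\kappa=\log(1/c_+)$ and $\ell(x)=\lceil x/\kappa\rceil$. For $x\ge0$ and $w\in\Gamma(x)$,
$$c_-e^{-x}<c_w\le e^{-x},\qquad |w|\le\ell(x).$$
Replacing a vertex $v$ by its children multiplies its contribution to $\sum c_w^t$ by $S_{\lambda_v}(t)$. After discarding a null set we have $S(s_A)\le1$ always. Hence $\sum_{w\in\Gamma(x)}c_w^{s_A}\le1$, and
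$$Z(x)\le C_0e^{s_Ax}\quad(x\ge0),\qquad C_0=c_-^{-s_A}.\tag{8}$$

**Lemma 4.** *If $F\ne\varnothing$, then $M(u,L)\asymp\max_{v\in\Gamma(u)}Z_v^*(L)$ for $u,L\ge0$, with deterministic constants.*

*Proof.* Let $F_v\subset f_v(\overline O)$ be the part of $F$ coded by infinite paths through $v$. We use two facts, both proved by comparing volumes.

(i) Given pairwise incomparable words $w$ with $c_w\in[c_-^2r,r]$, an $r$-ball meets boundedly many of the sets $f_w(\overline O)$. Indeed, the sets $f_w(O)$ are disjoint.

(ii) If $c_w\le r$, then $F_w$ is covered by boundedly many $r$-balls centred in $F$.

Taking $r=e^{-u-L}$, these give $\mathcal N_r(F_v)\asymp Z_v^*(L)$ for $v\in\Gamma(u)$. Now take $r=e^{-u}$. The sets $F_v$, $v\in\Gamma(u)$, cover $F$. An $r$-ball meets boundedly many of them, and each is covered by boundedly many $r$-balls. ∎

In a doubling space, changing $u$ or $L$ by a bounded amount changes $M(u,L)$ by a bounded factor. So we may round $u$ and $L$ to integers.

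## 4. Proof of Theorem B

Let $\mathcal F_y$ be generated by the vertices $v\in T$ with $c_v>e^{-y}$ and their labels. Given $\mathcal F_y$, the subtrees at the vertices of $\Gamma(y)$ are independent copies of the labelled tree.

Put $W(x)=\sum_{w\in\Gamma(x)}c_w^s$. Then $W(x)=1$ for $x\le0$, and
$$W(x)=\sum_{i\le N}c_i^sW_i(x+\log c_i)\quad(x>0),\qquad W(x)=\sum_{w\in\Gamma(y)}c_w^sW_w(x+\log c_w)\quad(x\ge y\ge 0).\tag{9}$$
The first identity and induction on $\ell(x)$ give $\mathbb EW(x)=1$. The second then shows that $W$ is a martingale. Its paths are left-continuous step functions. Let $\overline W=\sup_xW(x)$.

**Lemma 5.** *There is $\theta_0>0$ with $\mathbb Ee^{\theta_0\overline W}<\infty$.*

*Proof.* Let $K=4\bar N^2/(1-c_+^s)$ and $\theta_0=1/K$. We claim that
$$\mathbb Ee^{\theta W(x)}\le e^{\theta+K\theta^2}\qquad(0\le\theta\le\theta_0).$$
This is clear for $x\le0$. For $x>0$, induction on $\ell(x)$ and (9) bound the left side by $\mathbb Ee^V$, where
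$$V=\theta S(s)+K\theta^2S(2s)\le2\bar N\theta\le1 .$$
Since $e^V\le1+V+V^2$ and $\mathbb ES(2s)\le c_+^s$,
$$\mathbb Ee^V\le1+\theta+(Kc_+^s+4\bar N^2)\theta^2=1+\theta+K\theta^2 .$$
This proves the claim. Now apply Doob's $L^2$ inequality to the submartingale $e^{\theta_0W(x)/2}$. ∎

**Upper bound.** For an integer $n\ge1$ define $y$ by $e^{s_Ay}=n$. For $x\le y$, (8) gives $W(x)\le C_0n^{1-s/s_A}$. For $x\ge y$, (9) gives
$$W(x)\le n^{-s/s_A}\sum_{w\in\Gamma(y)}\overline W_w .$$
Given $\mathcal F_y$, this sum has at most $C_0n$ independent terms. It therefore exceeds $C_1n$ with probability at most
$$(\mathbb Ee^{\theta_0\overline W})^{C_0n}e^{-\theta_0C_1n}\le e^{-(s_A+1)n},$$
provided $C_1\ge C_0$ is large enough. Thus $\mathbb P(\overline W>C_1n^{1-s/s_A})\le e^{-(s_A+1)n}$.

Since $\#\Gamma(n)\le C_0e^{s_An}$, Borel–Cantelli shows that almost surely, for all large $n$, all $v\in\Gamma(n)$ and all $L\ge0$,
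$$Z_v(L)\le c_-^{-s}e^{sL}\,\overline W_v\le c_-^{-s}C_1e^{sL}n^{1-s/s_A}.$$
With (8) and Lemma 4, this is the upper bound in (3).

**Lemma 6.** *Almost surely on survival, $\inf_{x\ge0}e^{-sx}Z^*(x)>0$.*

*Proof.* By Lemma 5, $W(x)$ converges to a limit $W_\infty$ with mean 1. By (9), $\mathbb P(W_\infty=0)$ is a fixed point of the generating function of $N$. It is less than 1, so it is the extinction probability. Hence $W_\infty>0$ almost surely on survival.

Let $\pi$ be the survival probability. Given $\mathcal F_n$, the variable $Z^*(n)$ is binomial with parameters $Z(n)$ and $\pi$. So
$$\mathbb E\big(Z^*(n)-\pi Z(n)\big)^2\le\mathbb EZ(n)\le c_-^{-s}e^{sn},$$
and therefore $e^{-sn}(Z^*(n)-\pi Z(n))\to0$ almost surely. The lemma follows because $Z(n)\ge e^{sn}W(n)$, and because on survival $Z^*$ is non-decreasing and at least 1. ∎

**Lower bound.** Now call $v$ *good* if $Z_v^*(x)\ge c_1e^{sx}$ for all real $x$. By Lemma 6, this has probability $p>0$ for some $c_1\in(0,1]$. Let $\rho=\mathbb P(S(t)\ge1)>0$. For $y>0$ let $E_y$ be the event that

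* $S_{\lambda_v}(t)\ge1$ for every $v\in T$ with $c_v>e^{-y}$, and
* every vertex of $\Gamma(y)$ is good.

Each vertex with $c_v>e^{-y}$ lies in $\Gamma(j\kappa)$ for some integer $0\le j\le y/\kappa$. By (8), there are at most $Ce^{s_Ay}$ such vertices. Revealing their labels one at a time, parents first, gives
$$\mathbb P(E_y)\ge\rho^{Ce^{s_Ay}}p^{C_0e^{s_Ay}}\ge\exp(-C_2e^{s_Ay})$$
for some $C_2>0$.

Suppose $E_y$ holds. If $0\le L\le y$, every vertex of $\Gamma(L)$ survives and $\sum_{w\in\Gamma(L)}c_w^t\ge1$. Hence $Z^*(L)\ge e^{tL}$. If $L\ge y$, then
$$Z^*(L)=\sum_{w\in\Gamma(y)}Z_w^*(L+\log c_w)\ge c_1c_-^s\,e^{ty}e^{s(L-y)}.$$
So on $E_y$ we have $Z^*(L)\ge c_1c_-^s\min\{e^{tL},e^{sL}e^{(t-s)y}\}$ for all $L\ge0$.

For large $n$ choose $y$ with $C_2e^{s_Ay}=sn/2$, so that $\mathbb P(E_y)\ge e^{-sn/2}$. The probability that $Z(n)\ge e^{3sn/4}$ and no subtree at $\Gamma(n)$ satisfies $E_y$ is at most $\exp(-e^{sn/4})$. By Borel–Cantelli and Lemma 6, almost surely on survival such a subtree exists for all large $n$. Since $e^{(t-s)y}\asymp n^{(t-s)/s_A}$, Lemma 4 gives the lower bound in (3).

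For the dimension formula, put $L=g(u)$ in (3), take logarithms, divide by $g(u)$ and take the upper limit. Then let $t\uparrow s_A$ along a sequence. If $s=s_A$, take $t=s$, which is allowed because $\mathbb ES(s)=1$. ∎

The geometry entered only through Lemma 4 and rounding. For a Galton–Watson tree with bounded offspring, take all $c_i=e^{-1}$ and use (5) instead of Lemma 4. This proves (4).

## 5. The one-variable models

### 5.1 Layers

We treat Theorems C and D together. A *layer* assigns measurably to each $\lambda$ a list of ratios $c_1,\dots,c_N\in[c_-,c_+]$, with $N\ge1$ and $N$ bounded. It defines $S$, $s_A$, a one-variable tree, $\Gamma$ and $Z$ as before, and (8) holds.

The count $Z(L)$ is non-decreasing in $L$ and depends only on $\lambda_1,\dots,\lambda_{\ell(L)}$. Write $Z_n(L)$ for the same function of $\lambda_{n+1},\lambda_{n+2},\dots$.

The solution $t(q)\in[0,s_A]$ of $\mathbb E[S(t)^q]=1$ is unique and continuous in $q$. As $q$ increases, the $L^q$ means increase from the geometric mean to the essential supremum. So $t(q)$ is non-decreasing, $t(\infty)=s_A$, and $t(0+)=s_0$, where $\mathbb E\log S(s_0)=0$.

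**Lemma 7.** *For $q>0$ and $L\ge1$, $\ \mathbb E[Z(L)^q]\le C_qL^{q+1}e^{qt(q)L}$.*

*Proof.* Put $t=t(q)$ and $P_k=\sum_{|w|=k}c_w^t=\prod_{n\le k}S_{\lambda_n}(t)$. Then $\mathbb EP_k^q=1$, and
$$Z(L)\le c_-^{-t}e^{tL}\sum_{k=1}^{\ell(L)}P_k .$$
Finally use $(\sum_{k=1}^{\ell}P_k)^q\le\ell^q\sum_{k=1}^{\ell}P_k^q$. ∎

**Lemma 8.**

(a) *There is a continuous $A:(0,\infty)\to[0,\infty)$ with $A(0+)=0$ such that, for all $q,\varepsilon>0$ and all large $L$,*
$$\mathbb P\big(Z(L)\ge e^{(t(q)+A(q)/q-\varepsilon)L}\big)\ge e^{-(A(q)+\varepsilon)L}.$$

(b) *Almost surely, $\liminf_{L\to\infty}L^{-1}\log Z(L)\ge s_0$.*

*Proof.* (a) Write $t=t(q)$ and $S=S(t)$. Then $d\nu=S^qd\mu$ is a probability measure. Put
$$h=\int\log S\,d\nu,\qquad\zeta=\int\sum_i\frac{c_i^t}{S}\log\frac1{c_i}\,d\nu\ \ge\kappa,\qquad A(q)=\frac{qh}\zeta .$$
Jensen's inequality gives $qh=\mathbb E[S^q\log S^q]\ge0$. Since $S$ is bounded away from $0$ and $\infty$ uniformly in $q$, the function $A$ is continuous and $A(0+)=0$.

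Define a law $Q$ as follows. The $\lambda_n$ are i.i.d. with law $\nu$. Given them, letters $w_n$ are chosen independently, with $w_n=i$ having probability $c_i(\lambda_n)^t/S_{\lambda_n}$.

Fix $\delta>0$, and put $k=\lfloor L/(\zeta+\delta)\rfloor$ and $w=w_1\cdots w_k$. Let $H_k$ be the event
$$|\log(1/c_w)-k\zeta|\le\delta k,\qquad\Big|\sum_{n\le k}\log S_{\lambda_n}-kh\Big|\le\delta k .$$
By the law of large numbers, $Q(H_k)\to1$. Let $\Omega_k$ be the set of $(\lambda_1,\dots,\lambda_k)$ for which $Q(H_k\mid\lambda_1,\dots,\lambda_k)\ge1/2$. For large $k$ we have $\nu^k(\Omega_k)\ge1/2$, and so
$$\mu^k(\Omega_k)=\int_{\Omega_k}\prod_{n\le k}S_{\lambda_n}^{-q}\,d\nu^k\ge\tfrac12e^{-qk(h+\delta)}.$$

Fix a sequence in $\Omega_k$. A word satisfying $H_k$ has conditional probability
$$c_w^t\Big/\prod_{n\le k} S_{\lambda_n}\le e^{-k(t(\zeta-\delta)+h-\delta)}.$$
It also has $c_w\ge e^{-L}$, so it is a prefix of some member of $\Gamma(L)$. Hence on $\Omega_k$,
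$$Z(L)\ge\tfrac12e^{k(t(\zeta-\delta)+h-\delta)}.\tag{10}$$
Taking $\delta$ small proves (a).

(b) Use the same construction with $\nu=\mu$ and $t=s_0$, so that $h=0$. By the strong law, $Q$-almost surely $H_k$ holds for all large $k$. By Fubini's theorem, almost every sequence $(\lambda_n)$ therefore has $(\lambda_1,\dots,\lambda_k)\in\Omega_k$ for all large $k$. Apply (10) and let $\delta\to0$. ∎

### 5.2 Several layers

The *clock* of a layer is the family of stopping times
$$\sigma(u)=\min\{n:\ c_1(\lambda_1)\cdots c_1(\lambda_n)\le e^{-u}\}.$$
The word $1\cdots1$ of length $\sigma(u)$ lies in $\Gamma(u)$. Almost surely $\sigma(u)/u\to1/\chi$, where $\chi=\mathbb E\log(1/c_1)$.

Take $r\ge1$ layers, indexed by $j$ and driven by the same sequence $(\lambda_n)$, with $\chi_1<\dots<\chi_r$. We use common bounds $c_\pm$ for all of them. Put
$$t(q)=\sum_jt_j(q),\qquad s_A=\sum_js_{A,j},\qquad Y(u,L)=\prod_jZ^{(j)}_{\sigma_j(u)}(L),$$
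$$D(a)=\inf_{q>0}\big(t(q)+a/q\big)\quad(0\le a<\infty),\qquad D(\infty)=s_A .$$
The function $D$ is concave, non-decreasing and at most $s_A$, and $D(0)=\sum_js_{0,j}$. Also $D(a)\ge\min\{t(q),a/q\}$ for every $q$, so $D(a)\to s_A$ as $a\to\infty$. Hence $D$ is continuous on $(0,\infty]$.

*Independent copies.* Let $\widetilde Y(L)$ be a product of independent copies of $Z^{(1)}(L),\dots,Z^{(r)}(L)$. For $a,\varepsilon>0$ there is $L_0\ge1$ such that
$$\mathbb P\big(\widetilde Y(L)\ge e^{(D(a)-\varepsilon)L}\big)\ge e^{-(a+\varepsilon)L}\qquad(L\ge L_0).\tag{11}$$
To see this, apply Lemma 8(a) to all layers with a common $q$, and put $A=\sum_j A_j$. If $A(q)=a$ for some $q$, use that $q$ and the inequality $t(q)+a/q\ge D(a)$. Otherwise $A<a$ everywhere, by continuity and $A(0+)=0$. In that case use a $q$ with $t(q)\ge s_A-\varepsilon/2$.

*Decoupling.* Call a list of finite stopping times $\sigma^1,\dots,\sigma^p$ *$\ell$-spaced* on the event that $\sigma^{i+1}\ge\sigma^i+\ell$ for all $i$. Let $\Lambda^i=(\lambda_{\sigma^i+1},\dots,\lambda_{\sigma^i+\ell})$. For every measurable set $E$,
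$$\mathbb P\big(\text{the list is $\ell$-spaced and }(\Lambda^1,\dots,\Lambda^p)\in E\big)\le\mu^{p\ell}(E).\tag{12}$$
Indeed, put $\tau^1=\sigma^1$ and $\tau^{i+1}=\max\{\sigma^{i+1},\tau^i+\ell\}$. These are stopping times. By the strong Markov property, the blocks of length $\ell$ following them are i.i.d. with law $\mu^\ell$. On the event that the list is $\ell$-spaced, $\tau^i=\sigma^i$ for all $i$.

*Spacing of the clocks.* Since all ratios are at least $c_-$, there is a constant $K$ with
$$\sigma_j(u+KL)\ge\sigma_j(u)+\ell(L)\qquad(u\ge0,\ L\ge1,\ j\le r).\tag{13}$$
By the strong law, there are $\delta_0,\gamma>0$ such that almost surely, for all large $u$,
$$\sigma_j(u)\ge\sigma_{j+1}\big((1+\delta_0)u\big)+\gamma u\qquad(j<r).\tag{14}$$

**Proposition 9.** *Almost surely, for every dimension function with $\alpha>0$,*
$$\limsup_{u\to\infty}\frac{\log Y(u,g(u))}{g(u)}\ge D(\alpha).$$

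*Proof.* Fix rational $a,\varepsilon>0$ and rational $\delta\in(0,\delta_0)$. Call a pair of integers $(U,L)$ *admissible* if $L\ge L_0$ and $U\ge e^{(a+2\varepsilon)L}$. For such a pair put
$$u_i=U+iKL,\qquad 0\le i\le\delta U/(KL).$$
List the times $\sigma_r(u_0),\sigma_r(u_1),\dots$, then $\sigma_{r-1}(u_0),\sigma_{r-1}(u_1),\dots$, and so on down to layer 1. We have $L=O(\log U)$. By (13) and (14), almost surely this list is $\ell(L)$-spaced for all admissible pairs with $U$ large.

By (11) and (12), the probability that the list is $\ell(L)$-spaced and $Y(u_i,L)<e^{(D(a)-\varepsilon)L}$ for every $i$ is at most
$$\exp\Big(-\frac{\delta U}{KL}\,e^{-(a+\varepsilon)L}\Big)\le\exp\Big(-c\,\frac{U^{\varepsilon/(a+2\varepsilon)}}{\log U}\Big).$$
This is summable over admissible pairs. So almost surely, for every admissible pair with $U$ large, some $u\in[U,(1+\delta)U]$ has $Y(u,L)\ge e^{(D(a)-\varepsilon)L}$. This event does not depend on $\phi$.

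Suppose $a+2\varepsilon<\alpha$. Then $(U,\lfloor g(U)\rfloor)$ is admissible for infinitely many $U$. For the corresponding $u$ and $L$, (1) gives $L\le g(u)\le(1+\delta)(L+1)$. Since $Y$ is non-decreasing in $L$, the upper limit is at least $(D(a)-\varepsilon)/(1+\delta)$. Let $\varepsilon,\delta\to0$ and $a\uparrow\alpha$. ∎

### 5.3 Proof of Theorem C

Here there is one layer, and Lemma 4 gives
$$M(u,L)\asymp\max_{v\in\Gamma(u)}Z_{|v|}(L)\ \ge\ Y(u,L).$$
For $\alpha>0$ the lower bound follows from Proposition 9. For $\alpha=0$ it follows from Lemmas 1 and 8(b), since $\mathcal N_{e^{-L}}(F)\ge M(0,L)\asymp Z(L)$.

For the upper bound, fix rational $q,\delta>0$. By Lemma 7 and Markov's inequality, for integers $n\ge0$ and $L\ge1$,
$$\mathbb P\Big(Z_n(L)>e^{t(q)L}\big((n+1)^{1+\delta}L^{q+3}\big)^{1/q}\Big)\le C_q(n+1)^{-1-\delta}L^{-2}.$$
Almost surely only finitely many of these events occur. Since $|v|\le\ell(u)$ on $\Gamma(u)$, almost surely
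$$\log M(u,L)\le t(q)L+\frac{1+\delta}q\log u+O(\log L)\qquad(u,L\ge2),$$
with a random implied constant. Thus $\dim_A^\phi F\le t(q)+(1+\delta)\alpha/q$ for every $\phi$. Taking the infimum over $q$ and $\delta$ gives $D(\alpha)$ when $\alpha<\infty$. When $\alpha=\infty$, use (8). ∎

### 5.4 Proof of Theorem D

Let layer $j$ consist of $B_j$ ratios, all equal to $1/n_j$. Then $\chi_j=\mathbb E\log n_j$, the functions $t_j$ are those of the theorem, and
$$s_{A,j}=\max_\lambda\frac{\log B_j}{\log n_j},\qquad s_{0,j}=\frac{\mathbb E\log B_j}{\chi_j}.$$
Put $G(u)=\sum_j\sum_{k\le\sigma_j(u)}\log B_j(\lambda_k)$. We first show that almost surely, for all large $u$ and all $0\le L\le\delta_0u$,
$$M(u,L)\asymp e^{G(u+L)-G(u)}\asymp Y(u,L).\tag{15}$$

A *$u$-cube* is a choice of the symbols $i_{k,j}$, for $j\le d$ and $k\le\sigma_j(u)$, that extends to a sequence of digits $i_k\in\Delta(\lambda_k)$. The points coded by its extensions lie in a grid box with all sides comparable to $e^{-u}$. Distinct $u$-cubes give boxes with disjoint interiors. As in Lemma 4, $M(u,L)$ is therefore comparable to the largest number of $(u+L)$-cubes that extend a single $u$-cube.

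By (14), the intervals $I_j=(\sigma_j(u),\sigma_j(u+L)]$ are disjoint, and $I_{j+1}$ lies to the left of $I_j$. At a level $k\in I_j$, the $u$-cube fixes coordinates $1,\dots,j-1$ of the digit. The extension chooses coordinate $j$ and leaves the remaining coordinates unspecified. So there are at most $B_j(\lambda_k)$ choices, with equality for suitable values of the fixed coordinates. At all other levels there is nothing to choose.

Digits at different levels do not constrain each other. The largest number of extensions is thus
$$\prod_j\prod_{k\in I_j}B_j(\lambda_k)=e^{G(u+L)-G(u)}.$$
Finally, $Z^{(j)}_{\sigma_j(u)}(L)$ is the product of the $B_j(\lambda_k)$ over an interval that differs from $I_j$ by boundedly many levels. This proves (15).

Now let $\phi(R)\to0$, so that $g(u)=o(u)$. For $\alpha>0$ the lower bound follows from (15) and Proposition 9. For $\alpha=0$ it follows from (15) and Lemma 1, since $G(u)/u\to\sum_js_{0,j}=D(0)$ almost surely.

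For the upper bound, fix rational $q,\delta>0$. For integers $u,L\ge1$, consider the event that $\sigma_d(u),\dots,\sigma_1(u)$ is $\ell(L)$-spaced and
$$Y(u,L)>e^{t(q)L}\big(u^{1+\delta}L^{d(q+1)+2}\big)^{1/q}.$$
By (12), Lemma 7 and Markov's inequality, its probability is at most $Cu^{-1-\delta}L^{-2}$. Almost surely only finitely many of these events occur.

For $L=\lceil g(u)\rceil=o(u)$, the list is $\ell(L)$-spaced for large $u$, by (14). So (15) gives $\dim_A^\phi F\le t(q)+(1+\delta)\alpha/q$. This yields the bound $D(\alpha)$ when $\alpha<\infty$. When $\alpha=\infty$, apply (8) to each layer. ∎

### 5.5 The point at which the maximum is reached

For a single layer put $\xi=\sum_ic_i^{s_A}\log(1/c_i)$, and define $\alpha^*\ge0$ by
$$\mathbb E\big[\mathbf 1_{\{S(s_A)=1\}}\,e^{\alpha^*\xi}\big]=1 .$$
Set $\alpha^*=\infty$ if $\mathbb P(S(s_A)=1)=0$. For layer $j$ of a sponge, $\xi=\log n_j$.

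**Proposition 10.** *In Theorems C and D, $\dim_A^\phi F=s_A$ if and only if $\alpha\ge\sum_j\alpha_j^*$.*

*Proof.* We have $D(\alpha)=s_A$ exactly when $\alpha\ge\sup_qq(s_A-t(q))$. So it suffices to show, for a single layer, that $x_q=q(s_A-t(q))$ satisfies $x_q\le\alpha^*$ and $x_q\to\alpha^*$ as $q\to\infty$.

For $x\ge0$ put
$$\Psi_q(x)=\mathbb E\big[S(s_A-x/q)^q\big],\qquad \Psi(x)=\mathbb E\big[\mathbf 1_{\{S(s_A)=1\}}e^{x\xi}\big].$$
The function $\Psi_q$ is strictly increasing and $\Psi_q(x_q)=1$. On $\{S(s_A)=1\}$, Jensen's inequality gives $S(s_A-x/q)\ge e^{x\xi/q}$. Hence $\Psi_q\ge\Psi$, and $x_q\le\alpha^*$.

Since $S(s_A-x/q)^q\le c_-^{-x}$, bounded convergence gives $\Psi_q(x)\to\Psi(x)$ as $q\to\infty$. If $x<\alpha^*$, then $\Psi(x)<1$, and so $x_q>x$ for all large $q$. ∎

This identifies the optimal constants in the one-variable theorems of [15].
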